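# Deformation quantization kernels without lattices

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X_1,X_2,X_3$ be complex manifolds endowed with DQ-algebroids, and let $K_i$ be a coherent kernel on $X_i\times X_{i+1}^a$. Assume that $\operatorname{Supp}K_1\times_{X_2}\operatorname{Supp}K_2$ is proper over $X_1\times X_3$. Kashiwara and Schapira proved that the convolution $K_1\circ K_2$ is then coherent, and that it commutes with duality and with Hochschild classes [KS, Th. 3.2.1, 3.3.3, 4.3.5].

Many applications, including those to holonomic modules, take place over the localized algebroid $\mathscr A^{\rm loc}=\mathscr A[\hbar^{-1}]$. There the proofs go through reduction modulo $\hbar$, so they require the kernels to be *good*, that is, to have lattices on relatively compact open sets [KS, Th. 3.3.6, Cor. 4.4.3]. This is a real restriction: twisting a simple holonomic module by a local system with monodromy $\hbar$ destroys goodness.

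Properness has been relaxed for holonomic modules in [KS4], and for elliptic pairs over $\mathbb C[[\hbar]]$ in [Ra], following [SS]. These results still assume goodness. For $\mathscr O$-modules, duality without properness is classically stated with topological duals [Se, RR]. For $\mathscr D$-modules, good filtrations can be avoided when the target is a point [KS2, Appendix], and holonomic modules are always good [Ma]. We shall see that neither of these last two facts carries over to DQ-modules.

This paper determines what holds for arbitrary coherent kernels. Its main results are:

- a necessary and sufficient condition for the duality theorem, assuming neither goodness nor properness;
- the formula for Hochschild classes without goodness, whenever both of its sides are defined;
- the removal of goodness from all three theorems in the algebraic case;
- a converse to the finiteness theorem in the analytic case, and counterexamples to finiteness without goodness.

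Here is a more detailed account.

**Sections 1 and 2** fix the notation and prove a Künneth formula. The argument uses Baire's theorem and makes no reduction modulo $\hbar$.

In **Section 3** we prove that the following conditions are equivalent for any coherent kernels over $\mathscr A$ or $\mathscr A^{\rm loc}$ (Theorem 3.2):

(a) the stalks of the cohomology of $K_1\circ K_2$ are countably generated;

(b) this convolution commutes with external products;

(c) the duality theorem holds with arbitrary coefficients.

In particular (a) implies
$$\mathrm D(K_1\circ K_2)\simeq \mathrm DK_1*\omega_{X_2^a}*\mathrm DK_2,$$
where $*$ denotes convolution without proper supports. Under the properness assumption, the three conditions are also equivalent to the coherence of $K_1\circ K_2$.

In **Section 4** we show that, in this last case,
$$\operatorname{hh}(K_1\circ K_2)=\operatorname{hh}(K_1)\circ\operatorname{hh}(K_2)$$
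(Theorem 4.1). This gives the index formula for all holonomic modules, good or not.

In **Section 5** we prove that every coherent $\mathscr A^{\rm loc}$-module on an algebraic variety has a lattice (Theorem 5.2). This answers the question raised in [KS, Rem. 2.7.3].

One would like the finiteness theorem to hold for all coherent analytic kernels as well. **Section 6** shows that it does not. On manifolds with a quantized ample line bundle, finiteness characterizes goodness (Theorem 6.1). Finiteness fails even for two simple holonomic kernels (Theorem 6.3).

## 1. Preliminary

### Notation

Manifolds are countable at infinity and endowed with DQ-algebroids. Numbered references to [KS] are to the arXiv text of 2010.

In Sections 1–4, the pair $(\mathscr B,\mathbf k)$ is either $(\mathscr A,\mathbb C[[\hbar]])$ or $(\mathscr A^{\rm loc},\mathbb C((\hbar)))$. Accordingly, for a sheaf $F$, we write $F^\hbar$ for $F[[\hbar]]$ or for its localization. Tensor products are derived, $\otimes_Y$ stands for $\otimes_{\mathscr B_Y}$, and $\boxtimes$ is the completed external product of [KS, §2.3]. We omit inverse images by projections. We set $\mathrm D=\mathrm R\mathscr Hom(\,\cdot\,,\mathscr B)$, and denote by $\mathscr C_Y$ the diagonal kernel and by $\omega_Y$ the dualizing complex. The sign $\circ$ means convolution, and a dot means composition of morphisms.

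We use the following facts from [KS, Th. 1.2.5, Lem. 1.4.10, §2.3].

- The stalks of $\mathscr B_Y$ are Noetherian, and filtrant families of coherent submodules of a coherent module are locally stationary.
- Coherent modules locally have finite free resolutions of length $\le d_Y+1$.
- Coherent $\mathscr A^{\rm loc}$-modules locally have lattices.
- Good modules are stable by kernels, cokernels and extensions.

### Reduction to a kernel and a module

From now on we fix
$$K\in\mathrm D^{\rm b}_{\rm coh}(\mathscr B_{Z\times Y^a}),\qquad L\in\mathrm D^{\rm b}_{\rm coh}(\mathscr B_Y).$$
Let $p\colon Z\times Y\to Z$ be the projection, and set
$$P=K\circ L=\mathrm Rp_!(K\otimes_YL),\qquad \Lambda=\operatorname{Supp}K\cap(Z\times\operatorname{Supp}L),$$
$$L^\vee=\mathrm DL\otimes_Y\omega_Y,\qquad Q=L\boxtimes L^\vee .$$

This covers the case of two kernels. Take $Z=X_1\times X_3^a$, $Y=X_2\times X_3^a$, $K=K_1\boxtimes\mathscr C_{X_3}$ and $L=K_2$. Then $P\simeq K_1\circ K_2$, and $\Lambda$ is the fibre product of the supports. Moreover $\operatorname{hh}(K)\circ\operatorname{hh}(L)=\operatorname{hh}(K_1)\circ\operatorname{hh}(K_2)$ by [KS, Lem. 4.3.2 (d)]. That lemma and [KS, Lem. 4.3.3, 4.3.4] are identities between natural morphisms. No finiteness of direct images enters their proofs, so they hold over $\mathscr A^{\rm loc}$ as well.

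For a manifold $S$ and $N\in\mathrm D^{\rm b}(\mathscr B_S)$, there is a Künneth morphism
$$\kappa\colon (K\circ L)\boxtimes N\to K\circ(L\boxtimes N)\simeq(K\boxtimes N)\circ L .\tag{1.1}$$
It is also defined for non-coherent $K$, and is natural in $K$. For a kernel $J$ on $Y\times Y^a$, there is likewise a morphism
$$\alpha\colon K\circ(J\circ L)\to(K\circ J)\circ L,$$
which is natural in $J$ and is the identity for $J=\mathscr C_Y$.

### The residue

Set $R_S=(\mathscr B_S\boxtimes L^\vee)\otimes_YL$. The evaluation $Q\to\omega_Y$ and the construction of [KS, §2.5] give morphisms of $\mathscr B_S$-bimodules on $S\times Y$,
$$R_S\to(\mathscr B_S\boxtimes\Omega_Y^{\bullet,\hbar})[2d_Y]\xleftarrow{\ \sim\ }\mathscr B_S[2d_Y].\tag{1.2}$$
The middle term is the de Rham complex relative to $S$. Tensoring with $N$ and integrating over $Y$, we get the residue
$$\varepsilon_N\colon(N\boxtimes L^\vee)\circ L\to N,$$
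which is natural in $N$.

The object $(K\circ Q)\circ L$ is a double integral over $Y\times Y$. Integrating first in the variable shared by $L^\vee$ and the last factor $L$, we obtain
$$\sigma=\varepsilon_K\circ L\colon(K\circ Q)\circ L\to P.$$

**Lemma 1.1.** *One has*

(i) $\varepsilon_{N\boxtimes N'}\cdot\kappa=\varepsilon_N\boxtimes N'$;

(ii) $\sigma\cdot(\kappa\circ L)=\varepsilon_P$ *on* $(P\boxtimes L^\vee)\circ L$;

(iii) $\sigma\cdot\alpha=K\circ\varepsilon_L$ *on* $K\circ(Q\circ L)$.

*Proof.* The first arrow of (1.2) involves only the variables of $Y$. The second is the inclusion of the functions independent of these variables. Hence, for a further manifold $S'$, the morphisms
$$\mathscr B_{S\times S'}\otimes_SR_S\to R_{S\times S'}\leftarrow R_S\otimes_S\mathscr B_{S\times S'}$$
commute with (1.2). Tensoring the left one with $N$ and $N'$ and integrating gives (i). Tensoring the right one with $K$ and $L$ and integrating gives (ii) when $(S,S')=(Z,Y^a)$, and (iii) when $(S,S')=(Y^a,Z)$. ∎

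For $N\in\mathrm D^{\rm b}(\mathscr B_Z)$, the residue defines the duality morphism
$$\mathrm Rp_*\mathrm R\mathscr Hom(K,N\boxtimes L^\vee)\to\mathrm R\mathscr Hom(P,N).\tag{1.3}$$
On morphisms it is the map
$$\theta(g)=\varepsilon_N\cdot(g\circ L).$$
For $N=\mathscr B_Z$ and $\Lambda$ proper over $Z$, it is the morphism of [KS, Lem. 3.3.1].

Recall that $\omega_Y^{-1}=\mathrm D\mathscr C_{Y^a}$. For a right module $N$ we therefore have
$$\operatorname{Hom}(\omega_Y^{-1},L\boxtimes N)\simeq H^0(Y;N\otimes_YL)\simeq\operatorname{Hom}(\mathrm DL,N).\tag{1.4}$$
The identity of $\mathrm DL$ corresponds to the coevaluation $\omega_Y^{-1}\to L\boxtimes\mathrm DL$. Twisting it by $\omega_Y$ gives
$$\eta\colon\mathscr C_Y\to Q.$$

Here we use the isomorphism $\omega_Y^{-1}\otimes_Y\omega_Y\simeq\mathscr C_Y$ of [KS, Th. 2.5.7]. It is constructed, at the end of [KS, §3.3], so that the duality morphism for the diagonal kernel becomes the identity. That morphism, tensored with $L$, is the map $\theta\colon\operatorname{Hom}(\mathscr C_Y,Q)\to\operatorname{Hom}(L,L)$. Thus
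$$\varepsilon_L\cdot(\eta\circ L)=\mathrm{id}_L.\tag{1.5}$$

## 2. Convolution of kernels: the Künneth formula

### Holomorphic parameters

By an *LF-space* we mean a vector space $E=\bigcup_nE_n$, where the *steps* $E_n$ are Fréchet spaces and the inclusions $E_n\subset E_{n+1}$ are continuous. A morphism is a linear map sending each step continuously into a step.

Let $E\{s\}$ be the space of germs at $0\in\mathbb C^r$ of holomorphic maps with values in some step. This functor commutes with countable direct sums. The next proof uses the Baire argument of Grothendieck's factorization theorem [Gr].

**Lemma 2.1.** *Let $E\xrightarrow{a}F\xrightarrow{b}G$ be morphisms of LF-spaces forming an exact sequence of vector spaces. Then $E\{s\}\to F\{s\}\to G\{s\}$ is exact.*

*Proof.* Let $f=\sum f_\nu s^\nu$ take its values in $F_n$, with $bf=0$. The coefficients $f_\nu$ lie in the Fréchet space $H=F_n\cap\ker b$, and $\rho^{|\nu|}f_\nu\to0$ for some $\rho>0$.

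The spaces
$$H_m=\{(e,x)\in E_m\times H:\ ae=x\}$$
are Fréchet, and their images cover $H$. One of these images is not meagre. By the open mapping theorem, the corresponding map $H_m\to H$ is surjective and open, so sequences tending to zero can be lifted to such sequences. We obtain $e_\nu\in E_m$ with $ae_\nu=f_\nu$ and $\rho^{|\nu|}e_\nu\to0$. Then $\sum e_\nu s^\nu$ lifts $f$. ∎

### Countable resolutions

Let $W$ be a manifold covered by *charts*, on each of which the algebroid is identified with a star-algebra. Call *elementary* a countable direct sum of extensions by zero $(\mathscr B_W)_U$, each $U$ being open in a chart. The following is a variant of the almost free resolutions of [KS, §2.6].

**Lemma 2.2.** *Every object of $\mathrm D^{\rm b}_{\rm coh}(\mathscr B_W)$ is isomorphic to a complex of elementary modules bounded from above.*

*Proof.* Call a quotient of an elementary module *countable*. Since $W$ has a countable base, coherent modules are countable. For the same reason, if $A\to A''$ is an epimorphism and $A''$ is countable, some elementary module maps to $A$ with surjective composite. So countable modules are stable by quotients, extensions and countable sums.

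They are also stable by submodules. Filtering an elementary module by its finite partial sums, it is enough to treat a submodule $I\subset\mathscr B_W|_U$. Let $V\Subset V'$ belong to a countable base of $U$. The submodules generated by finite subsets of $I(V')$ form a filtrant family of coherent modules, which is stationary on $V$. For each pair $(V,V')$, choose a finite subset at which it becomes stationary. These countably many sections generate $I$.

Now construct the resolution by descending induction on the degree. At each stage the top cohomology of the mapping cone is countable. We kill it by mapping an elementary module to the cocycles. ∎

### The Künneth formula

**Theorem 2.3.** *Let $z\in Z$, and assume that the $\mathscr B_{Z,z}$-modules $H^j(P)_z$ are countably generated. Then for every manifold $S$ and every $N\in\mathrm D^{\rm b}_{\rm coh}(\mathscr B_S)$, the morphism (1.1) is an isomorphism at all points of $\{z\}\times S$.*

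*Proof.* We may assume that $Z$ and $S$ are polydiscs carrying star-algebras, and that $N=\mathscr B_S$. We work at the point $(z,0)$ and set $B=\mathscr B_{Z,z}$.

(i) Let $W=Z\times Y^a\times Y$. Then
$$(K\boxtimes\mathscr B_S)\otimes_YL\simeq(\mathscr B_{Z\times S}\boxtimes\mathscr C_Y)\otimes_{W}(K\boxtimes L).$$
Apply Lemma 2.2 to $K\boxtimes L$. As charts, use the sets $Z\times V\times V$, for $V$ a chart of $Y$, together with sets that miss $Z\times\Delta_Y$. Elementary modules are flat, so the right-hand side is represented by a complex bounded from above whose terms are countable sums
$$\bigoplus_i(\mathscr O^\hbar_{Z\times Y\times S})_{U_i\times S},\qquad U_i\ \text{open in }Z\times Y.$$

The component of the differential from the $j$-th summand to the $i$-th one is a section of $\mathscr D^\hbar_{Z\times Y}$ on $U_j$, supported in $U_i$. Indeed, star-products and changes of charts are given by differential operators [KS, Prop. 2.2.3, Lem. 2.4.1]. For each $j$, locally only finitely many of these components are non-zero. Neither these operators nor the sets $U_i$ depend on $S$.

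Replace $\mathscr O$ by its Dolbeault resolution in the variables of $Y$, made of smooth $(0,q)$-forms depending holomorphically on $Z\times S$. The same operators act on it. The resulting terms are $C^\infty_Y$-modules, hence are c-soft on the fibre $\{z\}\times Y\times\{0\}$. Let $C_S$ be the total complex of their sections with compact support on this fibre. Since $\Gamma_c$ has finite cohomological dimension, $C_S$ computes the stalk of $(K\boxtimes\mathscr B_S)\circ L$.

When $S$ is a point, we write $C$ instead of $C_S$. It is a complex of $B$-modules representing $P_z$.

(ii) Let $Z_n$ be a decreasing base of polydiscs around $z$. Let $(A_{i,n})_n$ be an exhaustion of $U_i\cap(\{z\}\times Y)$ by compact sets. Each term of $C$ is a countable direct sum of spaces
$$\bigcup_n\ \hbar^{-n}\,\mathscr O\bigl(Z_n;\,C^{\infty,(0,q)}_{A_{i,n}}\bigr)[[\hbar]].\tag{2.1}$$
The subscript indicates forms supported in $A_{i,n}$, and the factor $\hbar^{-n}$ is omitted if $\mathscr B=\mathscr A$. To see this, note that a section with compact support has a uniform pole order in $\hbar$ and a uniform domain in $Z$. The support condition extends from $z$ to that domain by analytic continuation.

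The spaces in the union (2.1) are Fréchet spaces for the topology of convergence of each coefficient. On each of them, the differential involves finitely many operators, with bounded pole order. So $C$ is a complex of LF-spaces. The same description with the parameter $s$ gives
$$C_S=C\{s\}.$$
In the same way $B$ is an LF-space, and $B\{s\}=\mathscr B_{Z\times S,(z,0)}$.

(iii) Since $B$ is Noetherian, the hypothesis gives a quasi-isomorphism $F\to C$, where $F$ is a complex bounded from above of free $B$-modules of countable rank. For each $c\in C$, the map $b\mapsto b\star c$ is a morphism of LF-spaces. Hence the cone of $F\to C$ is an exact complex of LF-spaces. By Lemma 2.1,
$$B\{s\}\otimes_BF=F\{s\}\to C\{s\}=C_S$$
is a quasi-isomorphism. This map is the stalk of $\kappa$. ∎

## 3. Convolution of kernels: duality and finiteness

We now pass from the Künneth formula to duality by means of the triangle identities. This way of arguing goes back to Dold and Puppe [DP]. For its use with kernels, see [CW, KS3, CS].

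**Lemma 3.1.** *Assume that $\gamma\colon K\to P\boxtimes L^\vee$ satisfies $\kappa\cdot\gamma=K\circ\eta$. Then $\theta(\gamma)=\mathrm{id}_P$, and (1.3) is an isomorphism for every $N$.*

*Proof.* (i) By Lemma 1.1 (ii), (iii) and by (1.5),
$$\theta(\gamma)=\sigma\cdot((K\circ\eta)\circ L)=\sigma\cdot\alpha\cdot(K\circ(\eta\circ L))=K\circ\bigl(\varepsilon_L\cdot(\eta\circ L)\bigr)=\mathrm{id}_P.$$
By naturality, $\theta((f\boxtimes L^\vee)\cdot\gamma)=f$ for every $f\colon P\to N$. So $\theta$ is surjective.

(ii) Let $e$ be the endomorphism $\varepsilon_{L^\vee}\cdot(L^\vee\circ\eta)$ of $L^\vee$. For $g\colon K\to N\boxtimes L^\vee$, Lemma 1.1 (i) and the naturality of $\kappa$ give
$$\begin{aligned}
(\theta(g)\boxtimes L^\vee)\cdot\gamma
&=\varepsilon_{N\boxtimes L^\vee}\cdot(g\circ Q)\cdot(K\circ\eta)\\
&=\varepsilon_{N\boxtimes L^\vee}\cdot((N\boxtimes L^\vee)\circ\eta)\cdot g
=(N\boxtimes e)\cdot g.
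\end{aligned}\tag{3.1}$$

Apply this with $K=\mathscr C_Y$, $N=L$ and $g=\gamma=\eta$. We get $\eta=(L\boxtimes e)\cdot\eta$. By (1.4), the map $h\mapsto(L\boxtimes h)\cdot\eta$ is injective on $\operatorname{End}(L^\vee)$, so $e=\mathrm{id}$. Now (3.1) shows that $\theta$ is injective.

The same argument applies to all shifts of $N$ and all open subsets of $Z$. ∎

**Theorem 3.2.** *Let $K$ and $L$ be coherent, with no assumption of goodness or properness. The following conditions are equivalent:*

(a) *all the stalks $H^j(P)_z$ are countably generated;*

(b) *the morphism (1.1) is an isomorphism for every $S$ and every $N\in\mathrm D^{\rm b}_{\rm coh}(\mathscr B_S)$;*

(c) *the morphism (1.3) is an isomorphism for every $N\in\mathrm D^{\rm b}(\mathscr B_Z)$.*

*If $\Lambda$ is proper over $Z$, they are also equivalent to*

(d) $P\in\mathrm D^{\rm b}_{\rm coh}(\mathscr B_Z)$.

*In this case, condition* (a) *at a single point $z$ implies that $P$ is coherent near $z$.*

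*Proof.* (i) The implication (a)⇒(b) is Theorem 2.3. For (b)⇒(c), apply Lemma 3.1 to $\gamma=\kappa^{-1}\cdot(K\circ\eta)$.

(ii) Assume (c), and write $\mathrm{id}_P=\theta(g)$. Fix $z\in Z$ and an open set $V\Subset Y$. Denote by $P_V$ the convolution computed on $Z\times V$. We claim that, near $z$, the morphism $P_V\to P$ factors through a bounded complex of free modules of finite rank.

Set $G=\mathrm R\mathscr Hom(K,\mathscr B_Z\boxtimes L^\vee)$. Since $K$ is coherent, $g$ is an element of $H^0(Z\times Y;G\otimes_ZP)$. By the projection formula, its restriction to the compact set $\{z\}\times\overline V$ belongs to
$$H^0\bigl(\mathrm R\Gamma(\{z\}\times\overline V;G)\otimes_{\mathscr B_{Z,z}}P_z\bigr).$$
A free resolution of $P_z$ is the filtrant union of its subcomplexes spanned by finitely many basis vectors. So this element comes from such a subcomplex $F$.

Extend $F$ and the morphism $F\to P$ to a neighbourhood $U$ of $z$. After shrinking $U$, the morphism $g|_{U\times V}$ factors through $F\boxtimes L^\vee$. Applying $\theta$ on $U\times V$ proves the claim.

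Hence $H^j(P_V)_z\to H^j(P)_z$ has finitely generated image. Letting $V$ run through a countable exhaustion of $Y$, we get (a).

If $\Lambda$ is proper over $Z$, choose $V$ containing its fibre at $z$. Then $P_V\simeq P$ near $z$. So $P$ is locally a direct summand of $F$, which gives (d). Clearly (d) implies (a).

(iii) Assume that $\Lambda$ is proper over $Z$ and that (a) holds at $z$. Let $M$ be the cone of $\kappa\colon P\boxtimes L^\vee\to K\circ Q$. The complex $\mathrm R\mathscr Hom(K,M)$ is supported by $\Lambda$, and by Theorem 2.3 its stalks vanish on $\{z\}\times Y$. So its direct image has zero stalk at $z$. After shrinking $Z$, the morphism $K\circ\eta$ therefore lifts to some $\gamma$. Lemma 3.1 and step (ii) now apply. ∎

**Corollary 3.3.** *The morphism (1.3) is an isomorphism for every $N$ in each of the following cases:*

(i) *the fibres of $\Lambda\to Z$ are discrete;*

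(ii) *the connected components of these fibres are compact, and either $\mathscr B=\mathscr A$ or $K$ and $L$ are good.*

*Proof.* The fibre at $z$ is an analytic set. It has countably many components, and $P_z$ is the direct sum of their contributions. Each component has a relatively compact neighbourhood $V$ whose closure misses the other components. Then $\Lambda\cap(Z\times V)$ is proper over a neighbourhood of $z$. In case (i), we take these neighbourhoods so small that lattices exist. By [KS, Th. 3.2.1, 3.3.6], each contribution has finitely generated cohomology. So (a) holds. ∎

Over a point, condition (a) is already necessary for the usual Serre duality.

**Proposition 3.4.** *Let $\mathscr B=\mathscr A^{\rm loc}$ and $Z=\mathrm{pt}$. If (1.3) is an isomorphism for $N=\mathbf k$, then* (a) *holds.*

*Proof.* Use the complex $C$ from the proof of Theorem 2.3, and suppose that $H^j(P)$ has uncountable dimension. Then some step of $C^j$ contains cocycles $c_0,c_1,\dots$ whose classes are independent over $\mathbf k$. Multiplying them by non-zero complex numbers, we may assume that $c_i\to0$.

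Choose a linear form $\ell=\theta(g)$ with $\ell(c_i)=\hbar^{-i}$. Let $S=\mathbb C$, with the trivial deformation. By Lemma 1.1 (i), the morphism $g\boxtimes\mathscr B_S$ defines a $\mathbf k\{s\}$-linear map $H^j(C\{s\})\to\mathbf k\{s\}$ extending $\ell$. For every $m$, the image of the cocycle $\sum c_is^i$ is congruent to $\sum_{i<m}\hbar^{-i}s^i$ modulo $s^m$. This is impossible, since an element of $\mathbf k\{s\}$ has bounded pole order in $\hbar$. ∎

## 4. Hochschild classes

The class $\operatorname{hh}(K)\circ\operatorname{hh}(L)$ is defined when $\Lambda$ is proper over $Z$. The class $\operatorname{hh}(P)$ is defined when $P$ is coherent. No further hypothesis is needed for their equality.

**Theorem 4.1.** *Assume that $\Lambda$ is proper over $Z$ and that the equivalent conditions of Theorem 3.2 hold. Then*
$$\operatorname{hh}(K\circ L)=\operatorname{hh}(K)\circ\operatorname{hh}(L)\quad\text{in }H^0_{p(\Lambda)}(Z;\mathcal{HH}(\mathscr B_Z)).$$

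*Proof.* We follow the plan of the proof of [KS, Th. 4.3.5], with Lemma 3.1 replacing the results obtained there by reduction modulo $\hbar$.

(i) For a kernel $J$ on $Y\times Y^a$, consider $(K\boxtimes\mathrm DK)\otimes_{Y\times Y^a}J$. Denote by $T_*(J)$ its direct image on $Z\times Z^a$, and by $T_!(J)$ its proper direct image. Since $\mathscr C_Z$ and $K$ are coherent, there is an isomorphism, natural in $J$,
$$\operatorname{Hom}(\omega_Z^{-1},T_*(J))\simeq\operatorname{Hom}(K,K*J).\tag{4.1}$$

Consider the morphisms $u\colon\omega_Z^{-1}\to T_*(\mathscr C_Y)$ and $v\colon T_!(\omega_Y)\to\mathscr C_Z$ of [KS, Lem. 4.3.3]. The first corresponds to $\mathrm{id}_K$ under (4.1). The second is the evaluation of $\mathrm DK$ on $K$, followed by the residue.

After twisting by $\omega_Y$, the class $\operatorname{hh}(L)$ is the composite $\mathscr C_Y\xrightarrow{\eta}Q\to\omega_Y$ [KS, Lem. 4.1.4]. By properness, $T_!(Q)\simeq T_*(Q)$. Call this object $T$; it is supported by $p(\Lambda)\times p(\Lambda)$. By [KS, Lem. 4.3.4], the class $\operatorname{hh}(K)\circ\operatorname{hh}(L)$, with its support, is given by the factorization
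$$\omega_Z^{-1}\xrightarrow{\ a\ }T\xrightarrow{\ b\ }\mathscr C_Z,\qquad a=T_*(\eta)\cdot u,\quad b=v\cdot T_!(\mathrm{ev}).$$
Under (4.1), the morphism $a$ corresponds to $K\circ\eta$.

(ii) Set $P'=\mathrm Rp_*\mathrm R\mathscr Hom(K,\mathscr B_Z\boxtimes L^\vee)$. Let $\delta\colon P'\xrightarrow{\sim}\mathrm DP$ be the duality isomorphism, and let $\mu\colon P\boxtimes P'\to T$ be the external product morphism. By (1.4) and the projection formula,
$$\operatorname{Hom}(\omega_Z^{-1},P\boxtimes P')\simeq H^0(Z;P'\otimes_ZP)\simeq\operatorname{Hom}(K,P\boxtimes L^\vee).\tag{4.2}$$
Under (4.1) and (4.2), composition with $\mu$ becomes composition with $\kappa$. Composition with $P\boxtimes\delta$ becomes $\theta$.

Let $a'\colon\omega_Z^{-1}\to P\boxtimes P'$ correspond to $\gamma=\kappa^{-1}\cdot(K\circ\eta)$. Then $a=\mu\cdot a'$. Since $\theta(\gamma)=\mathrm{id}_P$, the morphism $(P\boxtimes\delta)\cdot a'$ is the coevaluation of $P$.

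(iii) The pairing $b\cdot\mu$ evaluates $\mathrm DK$ on $K$, evaluates $L^\vee$ on $L$, and takes the residue. This is the pairing which defines $\delta$. In other words, $b\cdot\mu=\mathrm{ev}_P\cdot(P\boxtimes\delta)$. Therefore
$$b\cdot a=b\cdot\mu\cdot a'=\mathrm{ev}_P\cdot\mathrm{coev}_P=\operatorname{hh}(P).$$
All the intermediate objects are supported by $p(\Lambda)\times p(\Lambda)$, so the equality holds with supports. ∎

### Index

**Corollary 4.2.** *Let $Z$ and $Y$ be symplectic. Let $K$, $L$ and $N$ be holonomic $\mathscr A^{\rm loc}$-modules on $Z\times Y^a$, $Y$ and $Z$, not necessarily good. If $\Lambda\cap p^{-1}(\operatorname{Supp}N)$ is compact, then $\operatorname{RHom}(N,K\circ L)$ has finite-dimensional cohomology, and*
$$\chi\bigl(\operatorname{RHom}(N,K\circ L)\bigr)=\int_{Z\times Y}\operatorname{eu}(K)\cup\operatorname{eu}(\mathrm DN\boxtimes L).$$

*Proof.* This complex is the convolution of $K$ with $\mathrm DN\boxtimes L$ over $Z^a\times Y$. The tensor product to be integrated has compact support, and it is constructible by [KS, Th. 7.2.3], which is a local statement. So the convolution has finite-dimensional cohomology. Apply Theorem 4.1 and [KS, Prop. 6.3.4]. ∎

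**Remark 4.3.** The corollary does not require $K\circ L$ to be coherent. For $Z=\mathrm{pt}$ it is the index formula [KS, (7.3.2)], which is deduced there from the theorem for good kernels.

## 5. The algebraic case

In this section $X$ is a smooth algebraic variety with a DQ-algebroid for the Zariski topology, as in [KS, §2.7].

We glue lattices by extending coherent submodules. This is the usual method for formal models in rigid geometry; compare [Be, §3.4] for arithmetic $\mathscr D$-modules. An extension theorem for equivariant good DQ-modules is proved in [BDMN].

**Lemma 5.1.** *Let $V$ be affine, with a DQ-algebra $\mathscr A$, and let $F$ be a coherent $\mathscr A$-module killed by a power of $\hbar$. If $W\subset V$ is open, every coherent submodule $F'\subset F|_W$ extends to a coherent submodule of $F$.*

*Proof.* On affine open sets, coherent $\mathscr A$-modules are acyclic and are generated by finitely many sections [KS, Th. 1.2.5, Lem. 2.7.4]. For $f\in\mathscr A(V)$, let $V_f$ be the set where its symbol does not vanish. These sets form a base, and $f$ is invertible on $V_f$.

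(i) Let $G$ be a coherent module on $W$ killed by a power of $\hbar$. If $t\in G(W)$ vanishes on $W\cap V_f$, then $f^mt=0$ for some $m$. Indeed, the commutative case gives $f^mt\in(\hbar G)(W)$, and we argue by induction on the power of $\hbar$.

(ii) If $t\in F(V_f)$, then $f^mt$ extends to $V$ for some $m$. Indeed, the commutative case and the surjectivity of $F(V)\to(F/\hbar F)(V)$ give $t'\in F(V)$ with $f^mt-t'\in(\hbar F)(V_f)$. We conclude by the same induction.

(iii) Cover $W$ by finitely many sets $V_f\subset W$, and choose finitely many generators $t$ of $F'$ on each of them. By (ii), some $f^mt$ extends to $V$. Apply (i) to $G=F|_W/F'$: after multiplication by a further power of $f$, this extension belongs to $F'$ on all of $W$. The resulting global sections generate a coherent submodule of $F$ whose restriction to $W$ is $F'$. ∎

**Theorem 5.2.** *Every coherent $\mathscr A^{\rm loc}_X$-module $M$ has an $\mathscr A_X$-lattice, that is, is algebraically good.*

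*Proof.* Since $X$ is Noetherian, there is a maximal open set $U$ on which $M$ has a lattice $M_U$. Suppose that $x\notin U$. Choose an affine neighbourhood $V$ of $x$ on which $\mathscr A$ is an algebra and $M$ has a lattice $M_V$.

The set $U\cap V$ is quasi-compact. After multiplying $M_V$ by a power of $\hbar$, we may therefore assume that
$$\hbar^nM_V\subset M_U\subset M_V\quad\text{on }U\cap V.$$
By Lemma 5.1, $M_U/\hbar^nM_V$ extends to a coherent submodule of $M_V/\hbar^nM_V$. Its inverse image in $M_V$ is a lattice on $V$ which agrees with $M_U$ on $U\cap V$. The two lattices glue, contradicting the maximality of $U$. ∎

**Corollary 5.3.** *Let $K_1,K_2$ be the analytic kernels associated with arbitrary coherent algebraic $\mathscr A^{\rm loc}$-kernels. If $\operatorname{Supp}K_1\times_{X_2}\operatorname{Supp}K_2$ is proper over $X_1\times X_3$, then $K_1\circ K_2$ is good, and the convolution commutes with duality and with Hochschild classes.*

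*Proof.* The kernels are good by Theorem 5.2. Apply [KS, Th. 3.3.6] and Theorem 4.1. ∎

For the same reason, goodness can be deleted from the algebraic statements of [KS] and [KS4].

## 6. Good kernels

We return to analytic manifolds, and set $\mathbf k=\mathbb C((\hbar))$.

### A converse to the finiteness theorem

We make the following hypothesis on $Y$.

**(H)** There is a proper map from $Y$ to a Stein space, with a relatively ample line bundle $\mathscr O(1)$. Moreover $\operatorname{gr}_\hbar\mathscr A_Y\simeq\mathscr O_Y$, and each $\mathscr O(n)$, $n\in\mathbb Z$, is the reduction of an invertible $\mathscr A_Y$-module $L_n$.

The obstructions to the existence of $L_n$ lie in $H^2(Y;\mathscr O_Y)$. So (H) holds for any DQ-algebra on a Fano manifold or on the cotangent bundle of a flag manifold. It also holds for the trivial deformation of any projective manifold.

**Theorem 6.1.** *Assume* (H). *Let $K\in\mathrm D^{\rm b}_{\rm coh}(\mathscr A^{\rm loc}_{Z\times Y^a})$ have support proper over $Z$. The following conditions are equivalent:*

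(a) *each point of $Z$ has a neighbourhood $U$ such that $K$ is good on $U\times Y$;*

(b) *$K\circ L$ is coherent for every good $L$;*

(c) *$K\circ L_n^{\rm loc}$ is coherent for every $n$.*

*Proof.* The implication (a)⇒(b) is [KS, Th. 3.3.6], and (b)⇒(c) is clear. Assume (c).

After shrinking $Z$, the projection of $\operatorname{Supp}K$ to $Y$ lies in a compact set. Let $Y'$ be a neighbourhood of this set which is the inverse image of a relatively compact Stein open set. We shall shrink $Y'$ finitely many times.

(i) Let $F$ be a coherent $\mathscr A$-module without $\hbar$-torsion, defined near the closure of $Y'\times Y'^a$. By the theorems of Grauert and Remmert [GR], for $n\gg0$ the sheaf $(F/\hbar F)(n,n)$ on $Y'\times Y'$ is acyclic and generated by finitely many sections.

The sheaf $\mathscr Hom(L_{-n}\boxtimes\mathrm DL_n,F)$ is $\hbar$-complete, and all its graded pieces are isomorphic to $(F/\hbar F)(n,n)$. So the generating sections lift to it. By Nakayama's lemma, $F$ is a quotient of a finite sum of copies of $L_{-n}\boxtimes\mathrm DL_n$.

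(ii) Iterating (i), we obtain on $Y'\times Y'^a$ an exact sequence
$$0\to F\to R^{-m}\to\cdots\to R^0\to\mathscr C_{Y'}\to0,$$
where each $R^j$ is such a sum. Take $m=6d_Y+1$. The module $\mathscr C_{Y'}$ locally has a free resolution of length $\le2d_Y+1$, and $Y'\times Y'$ has cohomological dimension $\le4d_Y$. Hence $\operatorname{Hom}(\mathscr C_{Y'},F[m+1])=0$, and $\mathscr C_{Y'}$ is a direct summand of $R^\bullet$.

(iii) Localize and convolve with $K$. On $Z\times Y'$, the object $K$ is then a direct summand of a finite iterated extension of shifts of the objects
$$K\circ(L_{-n}\boxtimes\mathrm DL_n)^{\rm loc}\simeq(K\circ L_{-n}^{\rm loc})\boxtimes\mathrm DL_n^{\rm loc}.$$
The isomorphism is given by Theorem 2.3. The finitely many coherent objects $K\circ L^{\rm loc}_{-n}$ which occur are good near a given point of $Z$. This proves (a). ∎

### Counterexamples

Let $E=\mathbb C^\times/q^{\mathbb Z}$, with $0<|q|<1$. Let $\mathbb L$ be the local system of rank one over $\mathbf k$ whose sections are the locally constant functions satisfying $f(w)=\hbar f(qw)$.

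**Proposition 6.2.** *There are a compact symplectic manifold $X$ and a simple holonomic module $N$ on $X$ such that $\operatorname{Ext}^1(\mathscr A_X^{\rm loc},N)$ has uncountable dimension over $\mathbf k$.*

*Proof.* Take $X=E\times E$, with flat local coordinates $(x,u)$ and the product
$$f\star g=\sum_n\frac{\hbar^n}{n!}\,\partial_u^nf\,\partial_x^ng.$$
Then $N=\mathscr O_E((\hbar))\otimes\mathbb L$ is simple along $E\times\{0\}$, and the group in question is $H^1(E;N)$.

Cut $E$ along the unit circle $S^1$, which gives the annulus $A=\{|q|\le|w|\le1\}$. Both sets are compact Stein. So $H^1(E;N)$ is the cokernel of
$$\Gamma(A;\mathscr O((\hbar)))\to\Gamma(S^1;\mathscr O((\hbar))),\qquad f\mapsto f(w)-\hbar f(qw).$$
The leading coefficient in $\hbar$ of any non-zero element of the image extends holomorphically to $A$. Hence the functions $(w-a)^{-1}$, for $|q|<|a|<1$, are independent over $\mathbf k$ in the cokernel. ∎

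In view of the constructibility theorem, one might still expect finiteness when both kernels are holonomic. This is also false, and it cannot be repaired by modifying the convolution over the bad locus.

**Theorem 6.3.** *There are symplectic manifolds $Z$, $Y$ and simple holonomic $\mathscr A^{\rm loc}$-modules $K$, $L$, with $\Lambda$ proper over $Z$, such that $K\circ L$ is not coherent. More precisely, $K\circ L$ is a simple holonomic module on the complement of a submanifold of $Z$, and this module has no coherent extension to $Z$.*

*Proof.* (i) Embed $E$ as a plane cubic. Let $T$ be the total space of $\mathscr O_E(-1)$, and let $f\colon T\to V=\mathbb C^3$ be the natural map. It is proper, and it restricts to a closed embedding of $T\setminus E$ into $V\setminus\{0\}$.

Take $Z=T^*V$ and $Y=T^*T$, with their canonical DQ-algebras [KS, §6.1]. The transfer module $\mathscr D_{V\leftarrow T}$ gives an $\mathscr A$-module $K_0$ which is simple along
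$$\Gamma=\{(f(t),\xi;\,t,f^*\xi)\}.$$
The module $L_0=\mathscr O_T[[\hbar]]$ is simple along the zero section. Pull $\mathbb L$ back to $T$, and set
$$K=K_0^{\rm loc},\qquad L=L_0^{\rm loc}\otimes\mathbb L.$$
Then $\Lambda=\{(t,\xi):f^*\xi=0\}$, which is proper over $Z$ because $f$ is proper.

(ii) Work over $Z^\circ=T^*(V\setminus\{0\})$. There the map $\Gamma\to Y$ is a submersion, and $p$ identifies $\Lambda$ with the conormal bundle $\Lambda^\circ$ of the punctured cubic cone. So $\operatorname{gr}_\hbar(K_0\circ L_0)$ is a line bundle on $\Lambda^\circ$. Thus $P_0=(K_0\circ L_0)|_{Z^\circ}$ is simple along $\Lambda^\circ$, and
$$(K\circ L)|_{Z^\circ}\simeq P_0^{\rm loc}\otimes\mathbb L.$$

(iii) Suppose that this module has a coherent extension. Then it has a lattice $M$ on $U\cap Z^\circ$, for some neighbourhood $U$ of the origin.

The set $U\cap\Lambda^\circ$ contains a loop along which $\mathbb L$ has monodromy $\hbar$. Indeed, lift such a loop from $E$ to the $\mathbb C^\times$-bundle $T\setminus E$, multiply it by a small constant, and take $\xi=0$.

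For $x\in U\cap\Lambda^\circ$ and $0\ne e\in\mathbb L_x$, let $\nu(x,e)$ be the largest integer $n$ such that
$$M_x\subset\hbar^nP_{0,x}\otimes e.$$
This inclusion persists near $x$, since $M$ is locally finitely generated. The image of $M$ in the line bundle $\hbar^nP_0/\hbar^{n+1}P_0$ has a non-zero germ at $x$, hence at all nearby points of $\Lambda^\circ$. So $\nu$ is constant when $e$ is transported along a path. But $\nu(x,\hbar e)=\nu(x,e)-1$, and transport along the loop gives a contradiction. ∎

By Theorem 3.2, the Künneth formula (b) and the duality theorem (c) also fail in both examples.
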